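# Number of loops of diverging size $h$ in the Barabási–Albert network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the number $N_h(t)$ of loops of size $h$ in a typical Barabási–Albert network of $t$ nodes, for every $h\to\infty$ with $h=o(t)$. Earlier analytic results for this network concern fixed $h$. With $m$ links per new node and $\theta=\log\frac{m+1}{m-1}$, we prove that $N_h(t)\simeq(\log t/\theta)^h/2h$ for $h\ll\log t$. When $h$ is of order $\log t$ self-averaging fails, and this expression is multiplied by a random entire function of $h/\log t$ built from the limiting degrees. For $\log t\ll h\ll t$ we find $\theta\,(2hN_h)^{1/h}=\log(t/h)+\log\log(t/h)+c_m+o(1)$, with an explicit constant $c_m$.

---

Many technological, social and biological networks have a power-law degree distribution. The Barabási–Albert (BA) model [1] accounts for this feature through growth and preferential attachment. Loops give information that the degrees do not, since they measure how many alternative routes a network offers at each length scale.

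Bianconi and Capocci [2] obtained the scaling $\langle N_h(t)\rangle\sim[(m/2)\log t]^h$ for fixed $h$ from a mean-field rate equation. Bollobás and Riordan [3] proved that the mean is asymptotic to a constant times $(\log t)^h$. The order of the mean for other fixed subgraphs was found in [4]. Recently, Dey and Terlov [5] obtained the limiting distribution of the number of triangles. Long loops in growing networks have been sampled numerically [6]. Their mean number was computed by Bianconi and Marsili [7] for uncorrelated static ensembles, where those authors point out that the mean may be dominated by rare realizations.

In this work we find the typical number of loops in the BA network itself, for all diverging sublinear sizes. To our knowledge, no asymptotic formula was available in this range.

We use the sequential version of the model, as in [5,8]. Nodes 1 and 2 are joined by $m\ge2$ links. Each later node sends $m$ links to earlier nodes, one at a time, choosing each target $i$ with probability proportional to its current degree $k_i$. An $h$-loop is a set of $h$ links forming a closed path through $h$ distinct nodes. Parallel links are regarded as different. We define

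$$
\theta=\log\frac{m+1}{m-1},\qquad w_i=\lim_{t\to\infty}\frac{k_i(t)^2}{m(m+1)t},\qquad F(x)=\lim_{n\to\infty}n^{-x}\prod_{i\le n}(1+xw_i). \tag{1}
$$

We shall see that these limits exist almost surely and that $F$ is entire.

Our main result is the following. *Fix $m\ge2$, and let $h\to\infty$ with $h=o(t)$. Put $L=\log(t/h)$, $x=h/L$ and $\Delta=h(\log L)^2/L^2$. Then*

$$
N_h(t)=\frac1{2h}\left(\frac L\theta\right)^h h^x F(x)\,\exp\left[O_P(\Delta)+o_P(1)\right]. \tag{2}
$$

The subscript $P$ means that the estimate holds in probability. Equation (2) has two consequences. *If $h\to\infty$ and $h=o((\log t/\log\log t)^2)$, then*

$$
N_h(t)=\frac{1+o_P(1)}{2h}\left(\frac{\log t}{\theta}\right)^hF\!\left(\frac h{\log t}\right). \tag{3}
$$

*Here $F(0)=1$, while $F(x)$ has a continuous distribution for each $x>0$. If instead $\log t\ll h\ll t$, then*

$$
[2hN_h(t)]^{1/h}=\frac1\theta\left[\log\frac th+\log\log\frac th+c_m+o_P(1)\right], \tag{4}
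$$

*where $c_m=1+\log[m(m+1)]-2\Gamma'(m+2)/\Gamma(m+2)$.*

The proof has three stages. We first compute the mean number of loops conditionally on the hidden weights of the nodes. We then bound the overlap of two loops, which settles the case $h\le L^{19}$. For larger $h$ the overlap bound gives many loops with a few links missing, and we complete them using the last nodes to arrive.

We start from the Pólya urn representation [8, Theorem 2.1]. Let $\psi_1=1$, and let $\psi_i$, $i\ge2$, be independent $\mathrm{Beta}(m,(2i-3)m)$ variables. Given these variables the links are independent, and each link of node $j$ ends at $i<j$ with probability $p_{ij}=\psi_i\prod_{i<r<j}(1-\psi_r)$.

Put $A=(m+1)/4m$. The means of $\psi_i$ and $i\psi_i^2$ are $1/2i+O(i^{-2})$ and $A/i+O(i^{-2})$, and each moment of $i\psi_i$ is bounded. For independent centred variables $X_i$ of variance $O(i^{-2})$, the series $\sum i^{1/3}X_i$ converges almost surely, so $\sum_{i>u}X_i=O(u^{-1/3})$. Applied to $\log(1-\psi_i)$, this gives

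$$
\Pi_j:=\prod_{i=2}^j(1-\psi_i)=Wj^{-1/2}[1+O(j^{-1/3})]
$$

for a random $W>0$. Thus $p_{ij}=a_ib_j$, with $a_i=W\psi_i/\Pi_i$, $b_j=\Pi_{j-1}/W$ and $b_1=0$.

A node of a loop is a *valley*, a *slope* or a *peak* if two, one or none of its neighbours on the loop arrived after it. Counting the choices among its $m$ links, it contributes to the conditional mean the respective weight

$$
\alpha_i=a_i^2,\qquad \beta_i=ma_ib_i,\qquad \gamma_i=m(m-1)b_i^2 .
$$

All three are $O(\sigma_i)$, where $\sigma_i=a_i^2+b_i^2$. The same series estimate, applied to $\psi_i$, $i\psi_i^2$ and $i^3\psi_i^4$, gives almost surely

$$
\sum_{u<i\le v}(\alpha_i,\beta_i,\gamma_i)=\left(A,\frac m2,m(m-1)\right)\log\frac vu+O(u^{-1/3}),\qquad \sum_{i>u}\sigma_i^2=O(1/u). \tag{5}
$$

The strong law for independent links gives $k_i(t)/\sqrt t\to2ma_i$, so $w_i=a_i^2/A$. By (5), both $\sum_{i\le n}w_i-\log n$ and $\sum w_i^2$ converge. Hence $F$ is entire, and for $\lambda\ge0$

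$$
\prod_{i\le n}(1+\lambda w_i)=n^\lambda F(\lambda)\exp O(\lambda n^{-1/3}+\lambda^2/n). \tag{6}
$$

We now fix a sequence $\psi$ with these properties and write $\langle\cdot\rangle_\psi$ for the conditional mean. Constants, written $K$ or implied by $O(\cdot)$, may depend on $m$ and $\psi$. We omit immaterial integer roundings, and "whp" means with probability tending to one. Set

$$
y=hL^{100},\qquad \Lambda=\log(t/y)=L-100\log L,\qquad \eta=L^{-20}.
$$

Nodes $i\le y$ are called *old* and the others *young*. By (5) and concavity, the nodes in $(u,2u]$ contribute at most $u\log(1+K\lambda/u)$ to $\sum\log(1+\lambda\sigma_i)$. Summing over dyadic $u$ gives

$$
\sum_{i\le y}\log(1+\lambda\sigma_i)=O(\lambda\log L)\qquad\text{for } h/L^2\le\lambda\le h. \tag{7}
$$

We shall compare $2hN_h$ with

$$
\Psi=\left(\frac\Lambda\theta\right)^h\prod_{i\le y}\left(1+\frac{hw_i}\Lambda\right)=\left(\frac L\theta\right)^hh^xF(x)\,e^{O(\Delta)}. \tag{8}
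$$

To check the second equality, note that $(\Lambda/L)^h=(h/y)^xe^{O(\Delta)}$. By (7) with $\lambda=h/\Lambda-x$, replacing $h/\Lambda$ by $x$ in the product costs $e^{O(\Delta)}$. Equation (6) then applies.

We first sum over the young parts of a loop. Divide the young nodes into consecutive blocks $(u,v]$ with $\log(v/u)\le2\eta$. Blocks of one node are allowed. A *walk* is a sequence of blocks in which consecutive terms differ. Each visit is a valley, slope or peak, and receives the corresponding weight summed over the block. An *excursion* is a nonempty walk whose two ends are attached to old nodes.

Let $R_j(z)$ be the generating function of excursions in blocks $j,j+1,\dots$, with $z$ marking visits. Let $\alpha,\beta,\gamma$ be the weights of block $j$. An excursion is either a single peak in $j$, or a sequence of excursions in later blocks separated by valleys in $j$, with an optional slope in $j$ at each end. Therefore

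$$
R_j=z\gamma+\frac{(1+z\beta)^2R_{j+1}}{1-z\alpha R_{j+1}}.
$$

We can write $R_j=P_j/Q_j$, starting from $(P,Q)=(0,1)$ beyond the last block, with

$$
Q_j=Q_{j+1}-z\alpha P_{j+1},\qquad P_j=(1+z\beta)^2P_{j+1}+z\gamma Q_j. \tag{9}
$$

Count rooted closed walks with $n$ visits with a factor $z^n/n$. Those whose earliest block is $j$ contribute $-\log(1-z\alpha R_{j+1})=-\log(Q_j/Q_{j+1})$. Their total is thus $-\log Q_1$.

Put $z=\zeta/\Lambda$, with $\zeta$ in a bounded complex set. One step of (9) multiplies $(P,Q)^T$ by $1+zM_j+O(|z|^2\|M_j\|^2)$, where

$$
M_j=\begin{pmatrix}2\beta&\gamma\\-\alpha&0\end{pmatrix}.\qquad\text{Set also}\quad M=\begin{pmatrix}m&m(m-1)\\-A&0\end{pmatrix}.
$$

By (5), $\|M_j\|=O(\eta)$ and $\sum\|M_j\|=O(\Lambda)$, so the vectors $(P_j,Q_j)$ have bounded size and total variation. The sum of $M_j$ over consecutive blocks is $M$ times their logarithmic length, up to $O(\eta)$. Summation by parts and Gronwall's inequality now give $(P_1,Q_1)^T=e^{\zeta M}(0,1)^T+O(\eta)$, that is,

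$$
\begin{aligned}
P_1&=m(m-1)e^{(m-1)\zeta/2}(e^\zeta-1)+O(\eta),\\
Q_1&=\tfrac12(m-1)e^{(m-1)\zeta/2}(e^\theta-e^\zeta)+O(\eta).
\end{aligned}
$$

The limiting ratio is

$$
\frac{2m(e^\zeta-1)}{e^\theta-e^\zeta}=\frac1{A\theta}\sum_{n\ge1}f(n)\left(\frac\zeta\theta\right)^n .
$$

It is a geometric series in $e^\zeta-1$, so every $f(n)$ is positive. Its principal part at $\theta$ is $1/[A(\theta-\zeta)]$. Fix a radius $\varrho$ with $\theta<\varrho<|\theta+2\pi i|$ and put $\rho=\theta/\varrho$. Then $f(n)=1+O(\rho^n)$.

By Rouché's theorem $Q_1$ has a single zero in $|\zeta|\le\varrho$. It is real and equals $\theta+O(\eta)$. The residue of $R_1$ there, and its regular part on $|\zeta|=\varrho$, are within $O(\eta)$ of their limits. Apply Cauchy's formula to $R_1$ and $-Q_1'/Q_1$. The weight $r_n$ of excursions with $n$ visits and the weight $r_h^\circ$ of rooted closed walks with $h$ visits are

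$$
r_n=\frac{f(n)}{A\theta}\left(\frac\Lambda\theta\right)^ne^{O(n\eta)},\qquad r_h^\circ=\left(\frac\Lambda\theta\right)^he^{O(h\eta)+o(1)}. \tag{10}
$$

The first estimate is uniform in $n\ge1$. When $n\eta$ is below a small constant, subtract the expansions of $R_1$ and its limit. Otherwise $n$ is large and the pole terms dominate.

We also need walks whose ends are attached to arbitrary nodes. Such a walk consists of at most four monotone runs, together with the part from its first peak to its last, which has the weight of an excursion. Monotone runs of $j$ visits have total weight at most $(K\Lambda)^j/j!$. Convolution with (10) bounds the total weight of these walks with $n$ visits by

$$
K(\Lambda/\theta)^ne^{O(n\eta)}. \tag{11}
$$

We can now bound the mean from above. We use blocks of one node, which amounts to allowing young nodes to repeat. Loops with no old node contribute at most $r_h^\circ$ to $2h\langle N_h\rangle_\psi$.

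Otherwise, fix the $s\ge1$ old nodes of an oriented loop, and their types. They form $q$ arcs, where $q$ is the number of old valleys minus the number of old peaks. Build the arcs in order of arrival. A valley starts an arc, a slope extends one in at most $2s$ ways, and a peak joins two ends in at most $s^2$ ways. The arcs have $(q-1)!$ cyclic orders, and are separated by excursions of total length $n=h-s$. Expanding $f(n_j)\le1+K\rho^{n_j}$ gives

$$
\sum_{n_1+\dots+n_q=n}\prod_jf(n_j)\le\frac{n^{q-1}}{(q-1)!}\left(1+\frac{Kq}n\right)^q\le\frac{h^{q-1}}{(q-1)!}e^{O(s^2/h)}.
$$

Indeed, a term with $j<q$ geometric factors is at most $K^jn^{q-j-1}/(q-j-1)!$, and for $j=q$ we use $\rho^n\le(Kq/n)^q$.

A system of arcs therefore contributes at most its node weights times

$$
(\Lambda/\theta)^{h-s}(h/A\theta)^qe^{O(s^2/h+h\eta)}.
$$

This also covers entirely old loops, for which $q=0$ and $s=h$. Take out the factor $(\Lambda/\theta)^he^{O(s^2/h+h\eta)}$, and distribute the rest, including the number of arc systems, among the old nodes. A valley receives $hw_i/\Lambda$. A slope or peak receives at most $Ks\sigma_i/L$.

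Let $s_*=K_0x\log L+\log h$, with $K_0$ a large constant. Then $s_*=o(h)$, and both $s_*^2/h$ and $s_*(\log L)/L$ are $O(\Delta)+o(1)$. Since $e^{O(s^2/h)}\le K^s$, the terms with $s>s_*$, divided by $(\Lambda/\theta)^he^{O(h\eta)}$, sum to at most

$$
2^{-s_*}\prod_{i\le y}(1+Kx\sigma_i)=o(1) \tag{12}
$$

by (7). The other terms sum to at most $e^{O(s_*^2/h)}\prod_{i\le y}(1+hw_i/\Lambda+Ks_*\sigma_i/L)$. Using (7) again, we obtain

$$
2h\langle N_h\rangle_\psi\le\Psi e^{O(\Delta)+o(1)}. \tag{13}
$$

For the lower bound we select a convenient family of loops. A young node is *light* if $\sigma_i\le(hy)^{-1/2}$. A *skeleton* is a placement of at most $s_*$ distinct old nodes on $h$ cyclically ordered positions, with at least 25 empty positions in each gap. Let $\mathcal C$ consist of the potential $h$-loops whose young nodes are light and whose old nodes form a skeleton.

A potential loop $C$ specifies which of the $m$ links of each node it uses. Its probability $p(C)$ is the product of the $p_{ij}$ over its links. We put $Z=\sum_{C\in\mathcal C}p(C)$ and $\mu(C)=p(C)/Z$.

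Consider a skeleton with node set $I$ and gaps $n_1,\dots,n_q$. The rooted oriented loops of $\mathcal C$ with this skeleton have total weight

$$
\left(\frac\Lambda\theta\right)^h\prod_{i\in I}\frac{w_i}\Lambda\prod_{j=1}^qf(n_j)\;e^{O(h\eta)+o(1)}. \tag{14}
$$

The upper bound is (10) for blocks of one node. For the lower bound, take blocks of logarithmic length between $\eta$ and $2\eta$, whose three weights are all of order $\eta$. At each visit choose a light node not yet used. By (5), the nodes that are not light have total weight $O(\sqrt{hy}/y)=O(L^{-50})$, and the same bound holds for any $h$ light nodes. Each visit therefore loses at most a fraction $\eta$ of its weight, which proves (14).

A set $I$ of $q\ge1$ nodes has

$$
h\,(q-1)!\binom{h-25q-1}{q-1}=h^qe^{O(q^2/h)}
$$

placements. In a uniform placement with $q\ge2$, a gap takes any given value with probability $O(q/h)$. The mean of $\sum_j\log f(n_j)$ is therefore $O(q^2/h)$, and this also holds for $q=1$. Apply Jensen's inequality and sum over $I$, using (12) for the omitted sets. The result is

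$$
2hZ\ge\Psi e^{-O(\Delta)-o(1)}. \tag{15}
$$

We turn to the overlap of two loops. We claim that, uniformly in $C\in\mathcal C$,

$$
\sum_{C':\,C'\cap C\ne\emptyset}\mu(C')\frac{2^{|C\cap C'|}}{p(C\cap C')}\le Kh\eta\,e^{Kh\eta}+o(1), \tag{16}
$$

where intersections are sets of links. The term $C'=C$ is $2^h/Z=o(1)$. For the other terms we bound $\mu(C'\supset J)/p(J)$, where $J$ is a nonempty proper subset of $C$. Give $C'$ a uniform root and orientation. Each path of $J$ can be placed on the $h$ positions in at most $2h$ ways. Fix these placements.

By (14), up to a factor $Ke^{Kh\eta}$, the skeleton of $C'$ has the law proportional to $\prod(w_i/\Lambda)\prod f(n_j)$. Under this law, condition on the presence and position of every old node except $i$. If $i$ can be inserted, it has at least $h-51s_*\ge h/2$ available positions. Each multiplies the weight by $w_i/\Lambda$, up to a factor bounded above and below. So $i$ occupies a given position with conditional probability at most $K\min(a_i^2/L,1/h)$. These bounds multiply over the old nodes of $J$.

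Given the skeleton, we use (10) for the gaps that $J$ does not meet and (11) for the free stretches of the other gaps. The empty skeleton is treated as one gap. After division by (14), each young node $v$ of $J$ contributes $K/L$ times the factors $a_v$ or $b_v$ of its links in $J$. If it is the end of a path, its other link contributes at most $\sqrt{\sigma_v}$. The overall error factor is again $Ke^{Kh\eta}$.

After division by $p(J)$, the factors left are as follows.

- An interior node of a path gives at most $K/L$.
- An old end gives at most $K\min(a_i/L,1/ha_i)\le h^{-1/2}$.
- A young end, being light, gives at most $(hy)^{-1/4}=h^{-1/2}L^{-25}$.

A path with two old ends has at least 25 interior nodes. Hence, for large $L$, every path of $\ell$ links contributes at most $\eta4^{-\ell}$, including its $2h$ placements. A path in $C$ is determined by its starting point and its length, so

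$$
\sum_{\emptyset\ne J\subsetneq C}2^{|J|}\frac{\mu(C'\supset J)}{p(J)}\le Ke^{Kh\eta}\left[(1+\eta)^h-1\right].
$$

This proves (16).

Our remaining task is to show that

$$
2hN_h(t)\ge\Psi e^{-O(\Delta)-o(1)}\qquad\text{whp}. \tag{17}
$$

By passing to subsequences we may treat $h\le L^{19}$ and $h>L^{19}$ separately. Let $N_{\mathcal C}$ be the number of loops of $\mathcal C$ present in the network. Two loops with no common link are independent or incompatible. The conditional variance of $N_{\mathcal C}/Z$ is thus at most the right side of (16). If $h\le L^{19}$ this tends to zero, and (17) follows from (15).

From now on $h>L^{19}$. Put

$$
\delta=L^{-3},\qquad \kappa=h/L^{18},\qquad h'=(1+10\delta)h,\qquad t'=(1-1/L)t,
$$

and let $H$ be the network at time $t'$. The estimates above hold for $(h',t')$ with the same $y$, $\eta$ and $L$. Since $\Lambda$ decreases only by $O(1/L)$, the new total weight satisfies $2hZ'\ge\Psi e^{-O(\Delta)}$.

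We use the planting argument of Mossel, Niles-Weed, Sun and Zadik [9]. Draw an $h'$-loop $C$ from $\mu$, and redirect the corresponding links of $H$ so that $C$ is present. The law of the resulting network $H'$ has density $N_{\mathcal C}/Z'$ with respect to that of $H$. Consequently $N_{\mathcal C}(H')\ge Z'/L$ with probability at least $1-1/L$.

Given $C$, a loop $C'$ is present in $H'$ with probability at most $p(C')/p(C\cap C')$. By (16), the mean number of loops of $\mathcal C$ in $H'$ sharing more than $\kappa$ links with $C$ is at most $KZ'2^{-\kappa}e^{Kh\eta}=o(Z'/L)$.

Let $\mathcal N(H)$ be the maximum, over all ways of adding at most $2h$ links to $H$, of the number of $h'$-loops using at most $\kappa$ added links. We call these *near-loops*. We have shown that whp

$$
\mathcal N(H)\ge Z'/2L. \tag{18}
$$

As $\mathcal N(H)$ depends only on $H$, we can stop conditioning on $\psi$ and return to the growth rule.

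To complete the near-loops we need expansion. A graph is an *$\varepsilon$-expander* if every set $U$ of at most half its nodes has at least $\varepsilon|U|$ links to the rest. Mihail, Papadimitriou and Saberi [10] proved expansion for a slightly different version of the model. We adapt their counting argument to show that $H$ is whp an $\varepsilon$-expander for some $\varepsilon=\varepsilon(m)>0$.

Since $H$ is connected, only sets with $|U|>1/\varepsilon$ matter. Put $u=|U\setminus\{1\}|$ and $T=m(t'-1)$. The two sides send $T_1=mu$ and $T_2=T-T_1$ links. If $U$ violates expansion, the crossing links and the first $m$ links all lie in a set $B$ of $\ell=\lfloor3m\varepsilon u\rfloor$ links.

Fix $B$. Suppose that a link outside $B$ is the $\tau$th overall and the $j$th sent from its side. Given that all earlier crossings lie in $B$, it stays on its side with probability at most $(j+\ell)/(\tau-m)$. The numerators multiply to at most $(T_1+\ell)!(T_2+\ell)!/\ell!^3$, and the denominators to at least $(T-\ell)!$. Summing over $B$, the probability that $U$ violates expansion is at most

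$$
\binom{2T}{\ell}^4\Big/\binom T{T_1}\le\binom{2T}{\ell}^4\binom{t'-1}u^{-m}.
$$

There are at most $2\binom{t'-1}u$ choices of $U$, and $m\ge2$. For small $\varepsilon$ the total is at most $2\sum_{1\le u\le t'/2}(t'/u)^{-u/2}=o(1)$, as required.

Expansion survives the removal of a long path. We have $\langle k_i^2\rangle_\psi=O(1+t\sigma_i)$, and (5) with Hölder's inequality gives $\sum_{i\le t}\sigma_i^{3/4}=O(t^{1/4})$. Hence $\sum_ik_i^{3/2}\le tL^{1/4}$ whp. By Hölder's inequality again, every set of $O(t/L)$ nodes then has total degree $o(t)$. We fix an $\varepsilon$-expander $H$ with this property.

Delete any $2h$ or fewer nodes, together with all nodes of degree above $L$. Their total degree is $V=o(t)$. Then repeatedly delete any set that violates $\varepsilon/4$-expansion in the remaining graph. The union $U$ of the latter sets has at most $V+\varepsilon|U|/4$ boundary links in $H$. Inductively, $U$ has at most $(1/2+o(1))t'$ nodes after each step, so its boundary is at least $\varepsilon|U|/2$, and therefore $|U|\le4V/\varepsilon$. We are left with an $\varepsilon/4$-expander $X$ on $(1-o(1))t$ nodes, with degrees at most $L$.

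Suppose now that $j$ nodes of $X$ are forbidden. An allowed set of size between $8Lj/\varepsilon$ and $|X|/2$ grows by a factor of at least $1+\varepsilon/8L$ when its allowed neighbours are added. Thus two allowed sets of size at least $n\ge\max(1,8Lj/\varepsilon)$ are joined by an allowed path of length

$$
O\big(L\log(2t/n)\big). \tag{19}
$$

The nodes arriving after $t'$ give access to $X$. Whatever the past, the first two links of such a node end at a given ordered pair of nodes of $H$ with probability at least $1/4t^2$. We may therefore couple the process so that each new node, independently with probability $1/5$, joins a uniformly random pair. We call this path of two links a *bridge*. Whp there are at least $t/6L$ bridges. Taking two Poisson batches from them, we obtain whp two independent families, in each of which every pair is bridged independently with probability $1/(10Lt)$. Different bridges use different new nodes.

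Fix a near-loop. Its nodes are covered by at most $\kappa$ disjoint subpaths lying in $H$. Cut these into $d$ oriented *pieces* of $L^{11}$ nodes, discarding at most $\kappa L^{11}\le\delta h$ nodes. The first and last $\delta L^{11}$ nodes of a piece are its *head* and *tail*. Construct $X$ after deleting the near-loop.

In the first family, the number of nodes of $X$ bridged to the tails of $\delta d$ given pieces is binomial, with mean at least $h/(30L^7)$. There are at most $2^d$ sets of pieces, and $d\le2h/L^{11}$. By Chernoff's bound, whp the tails of every set of $\delta d$ pieces are bridged to at least $h/(60L^7)$ nodes of $X$. The same holds for heads.

By (19), given two disjoint sets of $\delta d$ pieces, we can join a tail in the first to a head in the second. The connection consists of a bridge, a path of length at most $KL^2$ in $X$, and another bridge. This remains possible after $d$ connections have been used and forbidden, since they occupy only $O(h/L^9)$ nodes.

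We chain the pieces by depth-first search, as in [11]. Keep a stack of pieces. If the top piece can be connected to an unvisited piece, push that piece and permanently forbid the nodes of the connection. Otherwise remove the top piece and declare it finished. If the stack is empty, push any unvisited piece.

At some step the finished and unvisited sets have equal size. There is no available connection from the first to the second, so both have fewer than $\delta d$ pieces. The stack then gives a self-avoiding path $v_1,v_2,\dots$ with at least

$$
(1-2\delta)^2(1+9\delta)h\ge(1+4\delta)h
$$

nodes. It differs from the near-loop in $O(\delta h)$ links.

The second family closes this path at exactly the right size. Construct a new $X$ avoiding the path. By (19) its diameter is $O(L\log t)$. Hence, for some $r=O(L\log t)=o(\delta h)$, at least a fraction $1/(KL\log t)$ of its ordered pairs are at distance exactly $r$.

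Consider the disjoint pairs $(v_j,v_{j+h-r-4})$ with $j\le\delta h$. All but $O(d)=o(\delta h)$ of them lie in $H$. A node of $H$ outside $X$ has a bridge to $X$ with probability at least $1/20L$, and a randomly chosen such bridge ends uniformly in $X$. So each of these pairs, independently with probability at least $1/(KL^3\log t)$, is bridged to two nodes at distance $r$ in $X$. This produces a loop of size $(h-r-4)+2+r+2=h$. Since $\log t=L+\log h$ and $h>L^{19}$, we have $\delta h/(L^3\log t)\to\infty$, and some pair succeeds whp.

Every near-loop thus yields, with probability $1-o(1)$ uniformly, an $h$-loop differing from it in $O(\delta h)$ links. By Markov's inequality, whp at least half of the $\mathcal N(H)$ near-loops do so. A given $h$-loop can arise from at most

$$
\sum_{j\le K\delta h}\binom{2mt}j=e^{O(\delta hL)}=e^{O(\Delta)}
$$

of them. Together with (18), this proves (17).

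The lower bound (17) matches the bound (13) on the conditional mean. Markov's inequality, applied to the excess of $N_h$ over its lower bound, gives $\log(2hN_h/\Psi)=O_P(\Delta)+o_P(1)$. The constants depending on $\psi$ are almost surely finite, so this holds unconditionally. With (8), the proof of (2) is complete.

We now deduce (3). In its range $\Delta\to0$ and $\log h=O(\log L)$, so $L^hh^x=(\log t)^he^{O(\Delta)}$. Equations (6) and (7) give $F(x)=F(h/\log t)e^{O(\Delta)}$, and (3) follows.

To see that $F(x)$ has a continuous distribution, condition on $\psi_3,\psi_4,\dots$. Then $w_1=c(1-\psi_2)^2$ and $w_2=c\psi_2^2$ for a fixed $c>0$, while the other $w_i$ are fixed. For $x>0$, $F(x)$ is therefore a nonconstant polynomial in the continuous variable $\psi_2$.

In the range of (4) we have $x\to\infty$. Write $iw_i=Y_i[1+O(i^{-1/3})]$, where $Y_i=(i\psi_i)^2/A$. The $Y_i$ are independent and have bounded moments. They converge in law to $Y=G^2/[m(m+1)]$, where $G$ is a Gamma variable of shape $m$ and scale 1, so that $\langle Y\rangle=1$.

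For fixed $D$, the sum $\sum_{i\le Dx}\log(1+xY_i/i)$ has variance $O(x)$. Hence, in probability,

$$
\frac1x\sum_{i\le Dx}\log(1+xw_i)\to\int_0^D\left\langle\log\left(1+\frac Yu\right)\right\rangle du=\left\langle D\log\left(1+\frac YD\right)+Y\log\frac{D+Y}Y\right\rangle .
$$

Use (6) with $n=Dx$, and then let $D\to\infty$. This gives

$$
\log F(x)=-x\log x+x\left[1-\langle Y\log Y\rangle+o_P(1)\right]. \tag{20}
$$

Weighting by $Y$ changes the shape of $G$ to $m+2$, so $1-\langle Y\log Y\rangle=c_m$. Substituting (20) in (2), we find

$$
\frac1h\log(2hN_h)=\log\frac L\theta+\frac{\log L+c_m+o_P(1)}L,
$$

which is (4).

In conclusion, we have found the typical number of loops of every diverging sublinear size in the BA network. For $h\ll\log t$ the count has the form proposed in [2], with a factor $1/2h$ and with $m/2$ replaced by $1/\theta$, which it approaches for large $m$. At sizes of order $\log t$ the count keeps a memory of the early growth of the network through the factor $F(h/\log t)$. This factor is analogous to the Euler product in the Sathe–Selberg formula [12], and a related product over nodes appears in the static ensembles of [7]. It arises because a loop can visit each hub only once. For longer loops the same constraint replaces $\log t$ by $\log(t/h)+\log\log(t/h)+c_m$. Loops that contain a fixed positive fraction of the nodes lie outside our result.
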